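\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sm}{\mathbf{Sm}/k}
\newcommand{\Spt}{\mathbf{Spt}(k)}
\newcommand{\ol}{\overline}
\newcommand{\cal}{\mathcal}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator*{\colim}{colim}
\DeclareMathOperator*{\hocolim}{hocolim}

\begin{document}

\title{Quasi-finite supports and quasi-projective schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $k$ be any field and $E$ a presheaf of spectra on smooth $k$-schemes satisfying Nisnevich excision. We prove that the Friedlander--Suslin tower of $E$, defined by quasi-finite supports, agrees with the homotopy coniveau tower on every smooth quasi-projective $k$-scheme. On every other smooth separated $k$-scheme the comparison fails, already for algebraic $K$-theory. This settles a conjecture of Levine, which was known for affine or projective schemes over infinite fields.
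\end{abstract}

\maketitle

\section{Introduction}

Fix a field $k$. We write $\Sm$ for the category of smooth separated $k$-schemes of finite type and $\Spt$ for the category of presheaves of spectra on it. There are two standard ways to isolate the part of $E\in\Spt$ that lives in codimension at least $q$.

The first imitates Bloch's cycle complexes \cite{Bl86}. One takes $E$-cohomology of $\Delta^n\times X$ with supports meeting every face in codimension at least $q$, and realizes over $n$. The resulting spectra $E^{(q)}(X)$ form Levine's homotopy coniveau tower \cite{LChow,LHC}. They are not functorial for arbitrary morphisms. The second, due to Friedlander and Suslin \cite{FS}, uses supports in $\Delta^n\times X\times\A^q$ that are quasi-finite over $\Delta^n\times X$. It gives a presheaf $E^Q$ on all of $\Sm$. Inclusion of supports and the projection $p\colon X\times\A^q\to X$ give maps
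\begin{equation}\label{zigzag}
E^Q(X)\xrightarrow{\ \alpha_X\ }E^{(q)}(X\times\A^q)\xleftarrow{\ p^*\ }E^{(q)}(X).
\end{equation}
Levine conjectured that the two towers agree for all $X\in\Sm$ when $E$ is homotopy invariant and satisfies Nisnevich excision \cite[Conj.~10.1]{LST}. Ross \cite{Ross} proved this for $k$ infinite and $X$ affine or projective, assuming only excision. We determine exactly when it holds.

\begin{theorem}\label{main}
Let $k$ be any field, let $E\in\Spt$ satisfy Nisnevich excision, and let $X$ be a smooth quasi-projective $k$-scheme. Then both maps in \eqref{zigzag} are weak equivalences for every $q\ge0$.
\end{theorem}

\begin{theorem}\label{converse}
For $X\in\Sm$ the following are equivalent.
\begin{enumerate}
\item $X$ is quasi-projective.
\item $\alpha_X$ is a weak equivalence for all $q$ and all $E$ satisfying Nisnevich excision.
\item For algebraic $K$-theory and $q=1$, the map $\alpha_X$ is surjective on $\pi_0$.
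\end{enumerate}
\end{theorem}

So the conjecture is true on quasi-projective schemes and false as stated on $\Sm$. There are counterexamples for every $k$ and every $q\ge1$ (Section \ref{sec converse}).

The maps \eqref{zigzag} are maps of towers, the transition maps in the first two terms being restriction along $\A^q\subset\A^{q+1}$. For $k$ infinite and perfect and $E$ as in the conjecture, Levine identifies the homotopy coniveau tower with the slice tower \cite[Thm.~7.1.1]{LHC}. In that case Theorem \ref{main} gives a strictly functorial model of the slice tower on quasi-projective schemes. Over any field we show that $E^Q$ inherits Nisnevich excision on such schemes (Corollary \ref{descent}), which answers a question raised in \cite{Ross}. We also prove homotopy invariance and localization for $E^{(q)}$ over any field (Theorem \ref{homotopy}, Corollary \ref{localization}). Levine proved these over infinite fields \cite[Thm.~3.3.5]{LChow}, \cite[Thm.~3.2.1]{LHC}, and his treatment of finite fields imposes an extra Galois descent axiom on $E$.

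The comparison was first studied for particular theories. For $K$-theory of fields it is due to Friedlander and Suslin \cite[Thm.~8.6]{FS}. For cycles on a quasi-projective $X$ it follows from Suslin's theorem \cite{Sus} and Friedlander--Voevodsky duality \cite[Thm.~7.4]{FV}. That argument assumes resolution of singularities, or inverts the characteristic \cite{Kelly}. Corollary \ref{cycles} needs neither.

Ross points out that the obstacle in the quasi-projective case is that closures of supports need not meet the faces properly. Our main step (Theorem \ref{closure}) removes this obstacle, and does so without losing quasi-finiteness. As in the localization theorems of Bloch and Levine \cite{Bl94,LLoc}, we subdivide simplices by monomial maps. In place of their blow-ups and Hironaka's polyhedra game we use an elementary degeneration lemma, in the spirit of Bieri--Groves and Tevelev \cite{BG,Tev}. General position comes from Suslin's idea \cite{Sus} of letting a moving map depend polynomially on the point of $\A^q$; Kai \cite{Kai} has combined that idea with barycentric subdivision. We then use Chow's projecting cone, with a center that again depends on the point of $\A^q$. Pushing classes forward by excision is Levine's device \cite{LChow}. Filtering by fiber dimension follows \cite{Ross}, and moving all fibers at once is in the spirit of \cite{FL}. Our proofs do not rely on the moving lemmas of these papers.

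\section{Support conditions and cohomology theories}

Presheaves are additive, so we may take $X$ to be of pure dimension $d$. Closed subsets carry their reduced structure. Statements about points and fibers refer to geometric points and fibers. A set of negative dimension is empty.

\subsection{Support conditions}

Let $t_0,\dots,t_n$ be the coordinates on $\Delta^n$. Its faces are $F_I=\{t_i=0\text{ for }i\in I\}$, for $I\subsetneq[n]=\{0,\dots,n\}$. We write $Z|_F$ for the part of $Z$ lying over $F$.

A \emph{support condition} $S$ on $Y\in\Sm$ consists of families $S_n$ of closed subsets of $\Delta^n\times Y$, stable under finite unions, closed subsets and pullback by the cosimplicial structure maps. Put
\[
E^Z(Y)=\operatorname{fib}\bigl(E(Y)\to E(Y\setminus Z)\bigr),\qquad
E^S=\Bigl|\,n\mapsto\hocolim_{Z\in S_n}E^Z(\Delta^n\times Y)\Bigr|.
\]
We use the following conditions.
\begin{itemize}
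\item $S^{(q)}(Y)$ consists of the $Z$ with $\dim Z|_F\le\dim F+\dim Y-q$ for all faces $F$. It defines $E^{(q)}(Y)$. On $Y=X\times\A^q$ the bound reads $\dim Z|_F\le\dim F+d$.
\item If $Y$ is an $X$-scheme and $X_0\subset X$ is closed, $S^{(q)}_{X_0}(Y)$ consists of the members of $S^{(q)}(Y)$ lying over $X_0$. It defines $E^{(q)}_{X_0}(Y)$.
\item $Q(X)$ consists of the $Z\subset\Delta^n\times X\times\A^q$ that are quasi-finite over $\Delta^n\times X$. It defines $E^Q(X)$. For the variant with dominant supports, see Remark \ref{dominant}.
\item Let $X$ be open in a $k$-scheme $\ol X$ of finite type and dimension $d$. Then $\ol S$ consists of the $Z\subset\Delta^n\times X\times\A^q$ whose closure $\ol Z$ in $\Delta^n\times\ol X\times\A^q$ has fibers of dimension $\le d$ over $\Delta^n$.
\item $\ol S^e$ consists of the $Z\in\ol S$ with fibers of dimension $\le e$ over $\Delta^n\times X$.
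\end{itemize}
Thus
\begin{equation}\label{tower}
Q(X)\cap\ol S=\ol S^0\subset\ol S^1\subset\dots\subset\ol S^q=\ol S\subset S^{(q)}(X\times\A^q).
\end{equation}

\subsection{Cohomology theories}

The presheaf $E$ satisfies \emph{Nisnevich excision} if $E^Z(Y)\to E^{f^{-1}Z}(Y')$ is a weak equivalence whenever $f\colon Y'\to Y$ is \'etale and $f^{-1}Z\to Z$ is an isomorphism.

Fix $m\in\Z$. For closed subsets $Z'\subset Z\subset Y$ put
\[
h(Z,Z')=\pi_mE^{Z\setminus Z'}(Y\setminus Z').
\]
This is $\pi_m$ of the cofiber of $E^{Z'}(Y)\to E^Z(Y)$. It is contravariant in $Y$ and covariant for enlarging the pair. For support conditions $S'\subset S$, the levelwise cofiber of $E^{S'}\to E^S$ therefore has as its $\pi_m$ the simplicial abelian group
\[
M_n=\colim_{Z'\subset Z,\ Z\in S_n,\ Z'\in S'_n}h(Z,Z').
\]
We also regard $M_*$ as a chain complex. A \emph{relative cycle} of degree $n$ is a triple $(Z,Z',\xi)$, with $(Z,Z')$ as in this colimit and $\xi\in h(Z,Z')$, such that $\xi$ restricts to zero in $h(Z|_F,Z'|_F)$ for every facet $F$.

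\begin{lemma}\label{criterion}
If, for every $m$, all relative cycles are boundaries in $M_*$, then $E^{S'}\to E^S$ is a weak equivalence.
\end{lemma}

\begin{proof}
By normalization, a homology class of $M_*$ is represented by some $\xi\in h(Z,Z')$ whose faces all vanish in $M_{n-1}$. The $i$th face then vanishes on some larger pair $(Z_i,Z_i')$ over the $i$th facet. Add to $(Z,Z')$ the pullbacks of these pairs along codegeneracies retracting $\Delta^n$ onto the facets. Now $\xi$ is a relative cycle. So every $M_*$ is acyclic, and the spectral sequence of the skeletal filtration shows that the cofiber is contractible.
\end{proof}

Let $\eta_0,\dots,\eta_n\colon\Delta^{n+1}\to\Delta^n\times\A^1$ be the linear maps of the standard triangulation of the prism, and let $\lambda$ be the coordinate on $\A^1$. We call the images of faces under the $\eta_j$ \emph{prism faces}. Each is either $F\times\A^1$ or the graph of an affine function on $F$, for some face $F$ of $\Delta^n$. In the next lemma, subscripts $0$ and $1$ denote restriction to $\lambda=0$ and $\lambda=1$.

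\begin{lemma}\label{prism}
Suppose $E$ satisfies Nisnevich excision, and let $(Z,Z',\xi)$ be a relative cycle. Let $V'\subset V\subset\Delta^n\times\A^1\times Y$ be closed, let $\zeta\in h(V,V')$, and let $U\subset\Delta^n\times Y$ be open. Assume:
\begin{enumerate}
\item $\eta_j^{-1}V\in S_{n+1}$ and $\eta_j^{-1}V'\in S'_{n+1}$ for all $j$, and $V_1\in S'_n$;
\item $\zeta$ restricts to zero over $F\times\A^1$ for every facet $F$;
\item $Z\subset V_0$, the set $U$ misses $Z'\cup V_0'$, and $V_0\setminus U\in S'_n$;
\item $\zeta_0$ and $\xi$ have the same image in $\pi_mE^{V_0\cap U}(U)$.
\end{enumerate}
Then $\xi$ is a boundary in $M_*$.
\end{lemma}

\begin{proof}
By (1) and (2), the chain $\sum(-1)^j\eta_j^*\zeta\in M_{n+1}$ has boundary $\zeta_1-\zeta_0$, and $\zeta_1=0$ in $M_n$. Excision gives $h(V_0,V_0\setminus U)\cong\pi_mE^{V_0\cap U}(U)$. So $\zeta_0=\xi$ in $M_n$ by (3) and (4).
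\end{proof}

\subsection{Pushing forward}\label{push}

Let $Y$ and $P$ be smooth over $\Delta^n$, with $Y$ open in a separated scheme $\ol Y$ of finite type. Let $f\colon\Omega\to P$ be an \'etale $\Delta^n$-morphism defined on an open subset $\Omega\subset Y$. Let $\Gamma\subset\ol Y\times P$ be a closed subset, proper over $P$, whose restriction to $\Omega$ is the graph of $f$.

Given closed subsets $Z'\subset Z\subset Y$, let $\Gamma_Z=\Gamma\cap(\ol Z\times P)$ and let $W\subset P$ be its image. Call $v\in W$ \emph{simple} if $\Gamma_Z$ has exactly one point $(y,v)$ over $v$, and $y\in\Omega\setminus Z'$. Let $Z^\circ\subset Z$ be the set of these points $y$, and let $W'\subset W$ be the set of points that are not simple.

\begin{lemma}\label{pushlemma}
The set $W'$ is closed. There is an open subset $U\subset f^{-1}(P\setminus W')$ with $U\cap f^{-1}W=U\cap Z=Z^\circ$, and $f\colon Z^\circ\to W\setminus W'$ is an isomorphism.

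Hence, if $E$ satisfies Nisnevich excision, each $\xi\in h(Z,Z')$ determines a unique $f_*\xi\in h(W,W')$ whose pullback to $U$ is $\xi|_U$. If $\xi$ restricts to zero over a facet of $\Delta^n$, so does $f_*\xi$.
\end{lemma}

\begin{proof}
Remove from $P$ the closed image of the part of $\Gamma_Z$ not lying over $\Omega\setminus Z'$. Over what remains, $\Gamma_Z\to P$ is proper and unramified. So the complement of the diagonal in $\Gamma_Z\times_P\Gamma_Z$ is closed and has closed image; remove that too. We have removed exactly $W'$.

Over $P\setminus W'$ the map $\Gamma_Z\to P$ is proper, unramified and universally injective, hence a closed immersion. Thus $Z^\circ\cong W\setminus W'$. As the image of a section of a separated \'etale map, $Z^\circ$ is open and closed in $f^{-1}(W\setminus W')$. Delete the rest of $f^{-1}(W\setminus W')$ from $f^{-1}(P\setminus W')$ to get $U$.

Excision for $U\to P\setminus W'$ defines $f_*\xi$. Excision for the restriction of this map to a facet gives the last assertion.
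\end{proof}

\section{Moving supports and their closures}

In this section $E\in\Spt$ is arbitrary, and $x=(x_1,\dots,x_q)$ denotes a point of $\A^q$.

\subsection{A form of Suslin's moving lemma}

The following is a variant of \cite[Thm.~1.1]{Sus} with parameters. Exponents as in Nagata's proof of Noether normalization make it work over any field.

\begin{lemma}\label{suslin}
Let $B$ and $L$ be $k$-schemes of finite type and let $r\ge\max(\dim L,0)$. Let $W\subset B\times L\times\A^N\times\A^q$ be constructible, with fibers of dimension $\le N+r$ over $B$. Write $y$ for the point of $\A^N$. Then there is a morphism $\rho\colon\A^q\to\A^N$ such that $W\cap\{y=\rho(x)\}$ has fibers of dimension $\le r$ over $B$. One $\rho$ can be chosen for finitely many data $(B,L,r,W)$.
\end{lemma}

\begin{proof}
Put $\rho_N=\sum_{i=1}^qx_i^{D^i}$. We show that for all large $D$, the set $W\cap\{y_N=\rho_N(x)\}$ has fibers of dimension $\le N-1+r$. It embeds in $B\times L\times\A^{N-1}\times\A^q$, so the lemma then follows by induction on $N$.

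Cutting $W$ into finitely many pieces, we may assume that $B$ is affine and that $W$ is closed in some $B\times\A^M$, with $x_1,\dots,x_q,y_N$ among the coordinates. By B\'ezout's inequality, the degrees of the irreducible components of the fibers are bounded by some $\delta$. Take $D>\delta$, and let $G$ be a component of a fiber with $\dim G=N+r$. It suffices to show that $y_N-\rho_N(x)$ is nonconstant on $G$.

If $x$ is constant on $G$, then $y_N$ is not, since otherwise $\dim G\le\dim L+N-1$. So suppose $x$ is nonconstant. Cutting by general hyperplanes, we find an irreducible curve in $G$ of degree $\le\delta$ on which $x$ is nonconstant. On its smooth complete model every coordinate has poles of order $\le\delta$. Let $j$ be the largest index with $x_j$ nonconstant on the curve. At a pole of $x_j$, the term $x_j^{D^j}$ has a pole of order $\ge D^j$. Every other term of $y_N-\rho_N(x)$ has a pole of order at most $\delta D^{j-1}<D^j$. So $y_N-\rho_N(x)$ has a pole.
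\end{proof}

For a $k$-scheme $T$, let $\Sing(T)$ be the simplicial set whose $j$-simplices are the morphisms $\phi\colon\Delta^j\times\A^q\to T$. Such a $\phi$ induces
\[
\Delta^j\times\ol X\times\A^q\to T\times\ol X\times\A^q,\qquad (s,u,x)\mapsto(\phi(s,x),u,x),
\]
which we also denote by $\phi$. Let $\mathring\Delta^j$ be the complement of the facets of $\Delta^j$.

\begin{lemma}\label{filling}
Let $T$ be an affine space. Suppose given finitely many locally closed subsets $D\subset T\times\ol X\times\A^q$ of dimension $\le\dim T+d$, and finitely many closed subsets $D'\subset T\times X\times\A^q$ that are quasi-finite over $T\times X$. Then, for $j\ge0$, every map $\partial\Delta[j]\to\Sing(T)$ extends to a $j$-simplex $\phi$ such that each $\phi^{-1}D$ has fibers of dimension $\le d$ over $\mathring\Delta^j$, and each $\phi^{-1}D'$ is quasi-finite over $\mathring\Delta^j\times X$.
\end{lemma}

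\begin{proof}
Write $T=\A^N$. The simplicial ring $\cal O(\Delta^\bullet\times\A^q)$ has $1=0$ in $\pi_0$, so it is a contractible Kan complex. Hence some extension $\psi$ exists. We take
\[
\phi(s,x)=\psi(s,x)+s_0\cdots s_j\,\rho(x).
\]
For fixed $s\in\mathring\Delta^j$, the map $(y,x)\mapsto(\psi(s,x)+s_0\cdots s_jy,\,x)$ is an automorphism of $\A^N\times\A^q$. Choose $\rho$ by Lemma \ref{suslin}, applied to the inverse images of the given sets under this family of automorphisms. Use $(B,L,r)=(\mathring\Delta^j,\ol X,d)$ for the sets $D$, and $(\mathring\Delta^j\times X,\operatorname{Spec}k,0)$ for the sets $D'$.
\end{proof}

\subsection{Degeneration by a torus}

For a finite set $\sigma\subset\mathbb N^{n+1}$, define
\begin{equation}\label{mu}
\mu\colon\A^\sigma\times\A^{n+1}\to\A^{n+1},\qquad \mu(z,w)_i=w_i\prod_{v\in\sigma}z_v^{v_i}.
\end{equation}

\begin{lemma}\label{torus}
Let $Y$ be of finite type over $k$, and let $V\subset\A^{n+1}\times Y$ be closed of dimension $\le r$, where $r\ge0$. There is a finite set $H\subset\Z^{n+1}$ with the following property. Suppose that for each $\nu\in H$ the numbers $\langle v,\nu\rangle$, $v\in\sigma$, are all $\ge0$ or all $\le0$. Then the closure $V_\sigma$ of
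\[
\{(z,w,y):z\in\mathbb G_m^\sigma,\ (\mu(z,w),y)\in V\}
\]
in $\A^\sigma\times\A^{n+1}\times Y$ has fibers of dimension $\le r$ over $\A^\sigma$.
\end{lemma}

\begin{proof}
We may assume $Y$ is closed in an affine space. For each set $J$ of $r+1$ of the coordinates $(t,y)$, choose a nonzero polynomial in those coordinates that vanishes on $V$. Write it as a finite sum $\sum_\nu t^\nu g_\nu(y)$ with all $g_\nu\ne0$. Let $H$ consist of the differences of the exponents $\nu$ that occur.

Fix $J$, and let $\nu_0$ be an exponent minimizing $\sum_{v\in\sigma}\langle v,\nu\rangle$. By hypothesis $\langle v,\nu-\nu_0\rangle\ge0$ for all $v\in\sigma$ and all exponents $\nu$. So
\[
\sum_\nu\Bigl(\prod_{v\in\sigma}z_v^{\langle v,\nu-\nu_0\rangle}\Bigr)w^\nu g_\nu(y)
\]
is a polynomial, and it vanishes on $V_\sigma$. The coefficient of $w^{\nu_0}$ is $g_{\nu_0}$, so the polynomial is nonzero for every value of $z$. Thus any $r+1$ of the coordinates $(w,y)$ are algebraically dependent on every fiber of $V_\sigma$.
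\end{proof}

\subsection{Supports with equidimensional closure}

\begin{theorem}\label{closure}
Let $X\in\Sm$ be open in $\ol X$ as above. Let $S$ be either $Q(X)$ or $S^{(q)}_{X_0}(X\times\A^q)$ for a closed subset $X_0\subset X$. Then $E^{S\cap\ol S}\to E^S$ is a weak equivalence for every $E\in\Spt$.
\end{theorem}

\begin{proof}
Let $(Z,Z',\xi)$ be a relative cycle of degree $n$. By Lemma \ref{criterion} it suffices to show that $\xi$ is a boundary.

\emph{Step 1. Simplices on which $\xi$ can be evaluated.} For $I\subsetneq[n]$, let $\cal K_I\subset\Sing(F_I)$ consist of the $j$-simplices $\phi$ such that $\phi^{-1}Z\in S_j$ and $\phi^{-1}\ol{Z'}$ has fibers of dimension $\le d$ over $\Delta^j$. It contains the tautological simplex, given by the projection $F_I\times\A^q\to F_I$. If $I\subset J$ then $\cal K_J\subset\cal K_I$.

Apply Lemma \ref{filling} with $D=Z|_{F_I}$ and $D=\ol{Z'}|_{F_I}$, and also with $D'=Z|_{F_I}$ if $S=Q(X)$. It shows that every map $\partial\Delta[j]\to\cal K_I$ extends to a simplex of $\cal K_I$: the required bounds hold over the proper faces by assumption, and over $\mathring\Delta^j$ by the lemma. Hence $\cal K_I$ is contractible.

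The rule $\phi\mapsto\phi^*\xi$ defines a chain map $\epsilon\colon\Z\cal K_\emptyset\to M_*$. It kills $\cal K_I$ for $I\ne\emptyset$, and it kills every $\phi$ with $\phi^{-1}Z\in\ol S_j$.

\emph{Step 2. Monomial charts.} View $F_I$ inside $\A^{[n]\setminus I}$. Let $V\subset\A^{n+1}\times\ol X\times\A^q$ be the closure of the union of the sets $\A^I\times Z|_{F_I}$, for $I\subsetneq[n]$. Since $Z$ meets the faces properly, $\dim V\le n+d$. Let $H$ be given by Lemma \ref{torus} with $r=n+d$.

Let $\Sigma$ be the boundary of the real simplex $\{v\in\mathbb R_{\ge0}^{n+1}:\sum v_i=1\}$. Triangulate $\Sigma$ with rational vertices, so that each simplex lies weakly on one side of each hyperplane $\nu^\perp$, $\nu\in H$. Rescale the vertices to form a set $\cal R\subset\mathbb N^{n+1}$. Let $\cal T$ be the poset of simplices, viewed as subsets of $\cal R$ and including $\emptyset$. For $\sigma\in\cal T$ put
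\[
I(\sigma)=\{i:v_i>0\text{ for some }v\in\sigma\}\subsetneq[n].
\]

Let $\cal P$ be the poset of intervals $p=[\tau,\sigma]$ of $\cal T$, ordered by inclusion. With $\mu$ as in \eqref{mu} for the set $\cal R$, define $A_p\subset\A^{\cal R}\times\A^{n+1}$ by
\[
z_v=0\ \ (v\in\tau),\qquad z_v=1\ \ (v\notin\sigma),\qquad \sum_i\mu(z,w)_i=1.
\]
For $i\notin I(\sigma)$ we have $\mu(z,w)_i=w_i$ on $A_p$, so the last equation can be solved for $w_i$. Hence $A_p\cong\A^{\sigma\setminus\tau}\times\A^n$, where the first factor is given by $z$. We have $\mu(A_p)\subset F_{I(\tau)}$, and $A_p\subset A_{p'}$ if $p\le p'$.

Put $A=\bigcup_pA_p$, and let $\widetilde Z$ be the closure of $\mu^{-1}Z$ in $A\times\ol X\times\A^q$. We claim that
\begin{equation}\label{chartbound}
\dim\widetilde Z|_{A_p}\le\dim A_p+d\qquad\text{for all }p\in\cal P.
\end{equation}
Identify $\A^\sigma$ with the locus in $\A^{\cal R}$ where $z_v=1$ for $v\notin\sigma$. Let $(z,w,y)\in\mu^{-1}Z$ with $z\in\A^\sigma$, and put $\tau=\{v:z_v=0\}$ and $I=I(\tau)$. Then $(\mu(z,w),y)\in Z|_{F_I}$. Replacing the vanishing coordinates of $z$ by arbitrary nonzero values changes only the coordinates of $\mu(z,w)$ indexed by $I$. So the new point maps into $\A^I\times Z|_{F_I}\subset V$. It follows that $(z,w,y)\in V_\sigma$. Therefore $\widetilde Z\subset\bigcup_\sigma V_\sigma$. By Lemma \ref{torus}, $\widetilde Z$ has fibers of dimension $\le n+d$ over $\A^{\cal R}$, which proves \eqref{chartbound}.

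\emph{Step 3. Simplices on which $\xi$ vanishes.} For $p=[\tau,\sigma]$, let $\cal L_p\subset\Sing(A_p)$ consist of the $j$-simplices $\psi$ such that $\mu\psi\in\cal K_\emptyset$ and $\psi^{-1}\widetilde Z$ has fibers of dimension $\le d$ over $\Delta^j$. Apply Lemma \ref{filling} on $A_p$ with $D=\widetilde Z$ and $D=\mu^{-1}\ol{Z'}$, and also with $D'=\mu^{-1}Z$ if $S=Q(X)$. This is allowed by \eqref{chartbound}, and it shows as in Step 1 that $\cal L_p$ is contractible. Moreover:
\begin{itemize}
\item $\cal L_p\subset\cal L_{p'}$ if $p\le p'$;
\item $\mu\cal L_p\subset\cal K_{I(\tau)}$;
\item $\epsilon$ kills $\mu\cal L_p$, since the closure of $(\mu\psi)^{-1}Z$ lies in $\psi^{-1}\widetilde Z$.
\end{itemize}

\emph{Step 4. Acyclic carriers.} For $I\subsetneq[n]$ let $\cal T_I=\{\tau\in\cal T:I\subset I(\tau)\}$, and let $\cal P_I\subset\cal P$ be its poset of intervals. We claim that the nerve $N\cal P_I$ is contractible. It is the edgewise subdivision of $N\cal T_I$. The poset $\cal T_\emptyset$ has a least element. For $I\ne\emptyset$, the set $\cal T_I$ is closed upwards, so its nerve is a deformation retract of the union of its open simplices. That union is $\{v\in\Sigma:v_i>0\text{ for }i\in I\}$, which is star-shaped about the barycenter of the standard basis vectors indexed by $I$. This proves the claim.

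Let $C_*(\Delta[n])$ be the chain complex with basis the faces $F_I$. The acyclic carrier theorem gives augmentation-preserving chain maps
\[
C_*(\Delta[n])\xrightarrow{\ c_1\ }C_*(N\cal P)\xrightarrow{\ c_2\ }\Z\Sing(A)
\]
with $c_1(F_I)\in C_*(N\cal P_I)$ and $c_2(p_0<\dots<p_j)\in\Z\cal L_{p_j}$. Put $c=\mu c_2c_1$. By Step 3, $c(F_I)\in\Z\cal K_I$ and $\epsilon c=0$.

Let $c_0$ send each face to its tautological simplex. Then $c_0$ and $c$ are both carried by $F_I\mapsto\Z\cal K_I$. So they are homotopic by a chain homotopy $\Phi$ with $\Phi(F_I)\in\Z\cal K_I$:
\[
c_0(\Delta^n)-c(\Delta^n)=\partial\Phi(\Delta^n)+\Phi(\partial\Delta^n).
\]
Now $\epsilon$ kills the second term on each side, so $\xi=\partial\,\epsilon\Phi(\Delta^n)$.
\end{proof}

\section{Moving supports on quasi-projective schemes}

From now on $E$ satisfies Nisnevich excision. In this section $X$ is locally closed in $\PP^N$, and $\ol X$ is its closure, which may be singular.

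\begin{proposition}\label{cone}
For $1\le e\le q$, the map $E^{\ol S^{e-1}}\to E^{\ol S^e}$ is a weak equivalence.
\end{proposition}

\begin{proof}
Let $(Z,Z',\xi)$ be a relative cycle of degree $n$. We construct the data of Lemma \ref{prism}.

\emph{Step 1. Choose the projections.} Let $A$ be the affine space of $(d+1)\times(N+1)$ matrices. For $a\in A$ and $u\in\PP^N$, the vector $au$ is defined up to a scalar. Write $v\parallel v'$ if two vectors are linearly dependent; either may be zero. For $u\in X$, let $T_u$ be the $(d+1)$-dimensional cone over the embedded tangent space.

Given morphisms $a,b\colon\A^q\to A$, consider the following constructible sets. In them $u$ and $u'$ range over $\ol X$.
\begin{align*}
Z^+&=\{(t,u,x):a(x)u\parallel a(x)u'\text{ for some }u'\ne u\text{ with }(t,u',x)\in\ol Z\},\\
R&=\{(t,u,x)\in Z:a(x)\text{ is not injective on }T_u\},\\
B&=\{(t,x):a(x)u'=0\text{ for some }u'\text{ with }(t,u',x)\in\ol Z\},\\
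\widetilde V&=\{(t,\lambda,u,x):(a(x)+\lambda b(x))u\parallel a(x)u'\text{ for some }u'\text{ with }(t,u',x)\in\ol Z\}.
\end{align*}
The set $\widetilde V$ is closed because $\ol X$ is proper. We claim that $a$ and $b$ can be chosen so that:
\begin{enumerate}
\item[(a)] $Z^+$ has finite fibers over $\Delta^n\times\ol X$;
\item[(b)] $R$ has fibers of dimension $\le e-1$ over $\Delta^n\times X$;
\item[(c)] $B$ has finite fibers over $\Delta^n$;
\item[(d)] $\widetilde V$ has finite fibers over $\Delta^n\times(\A^1\setminus0)\times\ol X$.
\end{enumerate}
Replace $a(x)$ by an independent variable $a\in A$. By Lemma \ref{suslin}, with $L$ a point, it suffices for (a), (b) and (c) to bound the dimension of the set of pairs $(a,x)$ in each fiber. For fixed $t$, the pair $(u',x)$ ranges over a set of dimension $\le d$.

For (a): if $u\ne u'$, then $a\mapsto(au,au')$ is a linear surjection onto the $(d+1)\times2$ matrices, and those of rank $\le1$ have codimension $d$. So the dimension is at most $\dim A$.

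For (b): $x$ ranges over a set of dimension $\le e$, and $a$ over a hypersurface. So the dimension is at most $\dim A+e-1$.

For (c): the condition $au'=0$ has codimension $d+1$, so the dimension is less than $\dim A$.

Fix $a\colon\A^q\to A$ satisfying (a), (b) and (c), and treat $b$ in the same way. Fix $(t,\lambda,u)$ with $\lambda\ne0$. If $a(x)u'\ne0$, the condition on $b$ has codimension $d$. The remaining values of $x$ form a finite set by (c). So the pairs $(b,x)$ form a set of dimension $\le\dim A$, and Lemma \ref{suslin} gives (d).

\emph{Step 2. Push forward and pull back.} We apply \S\ref{push} with
\[
Y=\Delta^n\times X\times\A^q,\qquad \ol Y=\Delta^n\times\ol X\times\A^q,\qquad P=\Delta^n\times\PP^d\times\A^q.
\]
Let $\Omega\subset Y$ be the open set where $a(x)$ is injective on $T_u$. On it, $f(t,u,x)=(t,[a(x)u],x)$ is defined and \'etale. Let $\Gamma$ consist of the pairs $((t,u,x),(t,v,x))$ with $a(x)u\parallel v$. We obtain $W$, $W'$, $Z^\circ$, $U$ and $f_*\xi\in h(W,W')$.

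Let $V$ be the part of $\widetilde V$ over $X$. Let $U'\subset\Delta^n\times\A^1\times X\times\A^q$ be the open set on which
\[
g(t,\lambda,u,x)=\bigl(t,[(a(x)+\lambda b(x))u],x\bigr)
\]
is defined and lies outside $W'$. On $U'$ we have $g^{-1}W=V\cap U'$. Put $V'=V\setminus U'$, and define
\[
\zeta=g^*f_*\xi\in\pi_mE^{V\cap U'}(U')\cong h(V,V').
\]
Condition (2) of Lemma \ref{prism} holds by Lemma \ref{pushlemma}. At $\lambda=0$ the map $g$ agrees with $f$ on $U$. So $U$ misses $Z'\cup V'_0$, we have $V_0\cap U=Z^\circ$, and condition (4) holds.

\emph{Step 3. Check the supports.} The fiber of $\widetilde V$ at $\lambda=0$ is $\ol Z\cup Z^+$. By (a) and (d), $\widetilde V$ has fibers of dimension $\le d$ over $\Delta^n\times\A^1$, and $V$ has fibers of dimension $\le e$ over $\Delta^n\times\A^1\times X$.

A point of $V_0$ outside $Z^+$ lies in $Z$. If it also lies outside $Z'\cup R$, then its image under $f$ is simple. Hence
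\[
V'_0\subset V_0\setminus U\subset Z'\cup R\cup Z^+.
\]
By (a) and (b), $V_0\setminus U\in\ol S^{e-1}_n$. Together with (d), this shows that $V'$ has fibers of dimension $\le e-1$ over $\Delta^n\times\A^1\times X$. Also $V_1\in\ol S^0_n$ by (d). Bounds on fibers persist under pullback by the $\eta_j$, so conditions (1) and (3) hold. Lemmas \ref{prism} and \ref{criterion} finish the proof.
\end{proof}

\begin{corollary}\label{alpha}
For $X$ smooth and quasi-projective, $\alpha_X$ is a weak equivalence.
\end{corollary}

\begin{proof}
By Proposition \ref{cone} and Theorem \ref{closure}, every inclusion in \eqref{tower} induces a weak equivalence, and so does $Q(X)\cap\ol S\subset Q(X)$.
\end{proof}

\begin{corollary}\label{cycles}
For $X$ smooth and quasi-projective over any field, the inclusion
\[
z_{equi}(\A^q,0)(\Delta^\bullet\times X)\subset z^q(X\times\A^q,\bullet)
\]
of quasi-finite cycles into Bloch's complex is a quasi-isomorphism.
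\end{corollary}

\begin{proof}
Take for $h(Z,Z')$ the group of codimension $q$ cycles supported on $Z\setminus Z'$. Then $M_*$ is the quotient of the two cycle complexes attached to $S'\subset S$. The proofs of Theorem \ref{closure} and Proposition \ref{cone} show that $M_*$ is acyclic using only functoriality and excision for $h$, on pairs with $Z\setminus Z'$ of codimension $\ge q$. On such pairs, cycles have both properties.
\end{proof}

\begin{remark}\label{dominant}
In \cite{Ross} quasi-finite supports are also required to dominate a component of the base. For quasi-projective $X$ this gives a cofinal family, hence the same spectrum. Indeed, let $Z\in Q(X)_n$ be the zero set of finitely many sections of a line bundle. Form $q$ linear combinations of them with coefficients in $k[x]$. By Lemma \ref{suslin}, the coefficients can be chosen so that the common zeros outside $Z$ are quasi-finite over $\Delta^n\times X$. The whole zero set is then quasi-finite and contains $Z$. Its components have codimension $\le q$, so they are dominant.
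\end{remark}

\section{Moving supports on the affine line}

Over an infinite field, homotopy invariance of $E^{(q)}$ is proved by a general translation \cite{Bl86,LChow}. Over a finite field every rational translation may fail. We use a multivalued translation instead, and push forward by excision.

\begin{theorem}\label{homotopy}
For every field $k$, every $X\in\Sm$ and every closed $X_0\subset X$, the map $p^*\colon E^{(q)}_{X_0}(X)\to E^{(q)}_{X_0}(X\times\A^1)$ is a weak equivalence.
\end{theorem}

\begin{proof}
Here $x$ is the coordinate on the factor $\A^1$ of $X\times\A^1$. All maps below are maps over $X$, so supports stay over $X_0$. Let $S=S^{(q)}_{X_0}(X\times\A^1)$. Let $S'\subset S$ consist of the $Z$ with $Z\cap\{x=0\}\in S^{(q)}(X)$.

\emph{Step 1. Contract the line.} The map $p^*$ lands in $E^{S'}$, and restriction $i^*$ to $x=0$ is a left inverse. Pull back $Z\in S'_n$ along $(t,\lambda,u,x)\mapsto(t,u,\lambda x)$, and restrict to a prism face $G$ lying over the face $F$. Where $\lambda\ne0$, the result is isomorphic to an open subset of $G\times_FZ|_F$. Put $Z_0=G\times_F(Z|_F\cap\{x=0\})$. Where $\lambda=0$, the result lies in $Z_0\times\A^1$, and its intersection with $\{x=0\}$ is $Z_0$.

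So the pullbacks to the simplices $\eta_j$ lie in $S'$. The prism operator then gives a chain homotopy from $p^*i^*$ to the identity on the levelwise homotopy groups of $E^{S'}$. By the skeletal spectral sequence, $E^{(q)}_{X_0}(X)\to E^{S'}$ is a weak equivalence.

It remains to show that any relative cycle $(Z,Z',\xi)$ for $S'\subset S$ is a boundary.

\emph{Step 2. Choose a translation.} Call an irreducible component of $Z|_F$ \emph{large} if it has the maximal allowed dimension $\dim F+d+1-q$. Call it \emph{bad} if it is large and lies in $\{x=0\}$. Choose $c\in k[\theta]$ with $c(0)\ne0$ that vanishes at every nonzero constant value of $x$ on a large component. Put
\[
\Theta=\A^1\setminus\{c=0\},\qquad \gamma(\theta)=\theta^N+\theta/c(\theta),\qquad N\ge2.
\]
The map $\gamma\colon\Theta\to\A^1$ is finite, sends $0$ to $0$, and is \'etale at $0$.

We choose $N$ so that the following holds. If the graph of $\ell\colon F\to\A^1$ is a prism face, and $x$ is nonconstant on a large component of $Z|_F$, then $\gamma(x)\ne\ell(t)$ as rational functions on that component. There are finitely many such conditions, and each excludes at most one $N$.

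Consider the finite morphism
\[
f\colon\Delta^n\times X\times\A^1\times\Theta\to\Delta^n\times\A^1\times X\times\A^1,\qquad (t,u,x,\theta)\mapsto(t,\gamma(\theta),u,x-\theta).
\]
Apply \S\ref{push} to the pullback of $\xi$ to $h(Z\times\Theta,Z'\times\Theta)$, with $\ol Y=Y$ the source of $f$, with $\Gamma$ its graph, and with $\Omega$ its \'etale locus. We obtain a pair $(V,V')$ with $V=f(Z\times\Theta)$, a class $\zeta\in h(V,V')$, and an open subset $\widetilde U$ of the source.

\emph{Step 3. Locate the improper intersections.} Let $G$ be a prism face over $F$. If $G=F\times\A^1$, then $V|_G$ is the image of $Z|_F\times\Theta$, and $V|_G\cap\{x=0\}$ is the image of an open subset of $Z|_F$. Both have the dimensions allowed by $S'$.

Now let $G$ be the graph of $\ell$. Then $V|_G$ is the image of a scheme finite over $Z|_F$, so it has the dimension allowed by $S$. The set $V|_G\cap\{x=0\}$ is the image of the locus in $Z|_F$ where $x\in\Theta$ and $\gamma(x)=\ell(t)$. Its dimension is too big only if this locus is dense in a large component. On such a component $x$ is constant by the choice of $N$, and the constant is $0$ by the choice of $c$.

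Thus $\eta_j^{-1}V\in S_{n+1}$, and each component of $V|_G\cap\{x=0\}$ of excess dimension is a bad component of $Z$, placed at $\lambda=0$. In particular $V_1\in S'_n$.

Let $z$ be a geometric generic point of a bad component of $Z|_F$. We claim that $f(z,0)$ is simple. The map $f$ is \'etale at $(z,0)$, and $z\notin Z'$ because $Z'\in S'_n$. Any point of $Z\times\Theta$ with the same image has the form $(z+\theta,\theta)$ with $\gamma(\theta)=0$. As $\theta$ is algebraic over $k$, the point $z+\theta$ has the same transcendence degree as $z$. So it is a generic point of a large component of $Z|_F$, on which $x$ has the constant value $\theta\in\Theta$. Hence $\theta=0$, proving the claim.

\emph{Step 4. Conclude.} By the claim, $V'$ contains none of the components of excess dimension, so $\eta_j^{-1}V'\in S'_{n+1}$. Let $U=\{y:(y,0)\in\widetilde U\}$. It misses $Z'\cup V'_0$ and contains the generic points of the bad components, so $V_0\setminus U\in S'_n$. At $\theta=0$ the map $f$ is the inclusion of $\{\lambda=0\}$. Hence $Z\subset V_0$, and $\zeta_0$ and $\xi$ agree on $U$. Finally, $\zeta$ vanishes over the facets by Lemma \ref{pushlemma}. So $\xi$ is a boundary by Lemma \ref{prism}, and Lemma \ref{criterion} applies.
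\end{proof}

Corollary \ref{alpha} and $q$ applications of Theorem \ref{homotopy} prove Theorem \ref{main}.

\begin{corollary}\label{localization}
For every field $k$, every $X\in\Sm$ and every closed $X_0\subset X$, there is a homotopy fiber sequence
\[
E^{(q)}_{X_0}(X)\to E^{(q)}(X)\to E^{(q)}(X\setminus X_0).
\]
\end{corollary}

\begin{proof}
By Theorem \ref{homotopy} we may multiply the schemes by $\A^q$. By Theorem \ref{closure}, with $\ol X=X$ for all three terms, we may then restrict to supports in $\ol S$. Every such support over $X\setminus X_0$ is the restriction of one over $X$. So excision gives a fiber sequence in each simplicial degree.
\end{proof}

\begin{corollary}\label{descent}
The presheaf $E^Q$ satisfies Nisnevich excision on smooth quasi-projective $k$-schemes.
\end{corollary}

\begin{proof}
By Theorem \ref{main} and Corollary \ref{localization}, the fiber of $E^Q(X)\to E^Q(X\setminus X_0)$ is $E^{(q)}_{X_0}(X)$, naturally for \'etale maps. An \'etale map that is an isomorphism over $X_0$ induces a bijection on supports over $X_0$. By excision for $E$, it induces a weak equivalence on $E^{(q)}_{X_0}$ in each simplicial degree.
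\end{proof}

\section{Schemes that are not quasi-projective}\label{sec converse}

For $Y\in\Sm$, Quillen's localization theorem \cite{Qu} identifies $K^Z(Y)$ with the connective spectrum $G(Z)$ of coherent sheaves on $Z$. So $K$ satisfies Nisnevich excision on $\Sm$. It is also homotopy invariant \cite{Qu}, and thus satisfies the hypotheses of Levine's conjecture.

\begin{proposition}\label{obstruction}
Let $X\in\Sm$, let $q\ge1$, and put $X'=X\times\PP^{q-1}$. If $\alpha_{X'}\colon K^Q(X')\to K^{(q)}(X'\times\A^q)$ is surjective on $\pi_0$, then $X$ is quasi-projective.
\end{proposition}

\begin{proof}
We may assume $X$ is connected. We first show that for every effective divisor $D$ on $X$ there are globally generated line bundles $\cal A$ and $\cal B$ with $\cal O(D)\cong\cal A\otimes\cal B^{-1}$.

By connectivity, every element of $\pi_0K^Q(X')$ comes from $G_0(Z)$ for some closed $Z\subset X'\times\A^q$ that is quasi-finite over $X'$. Forgetting supports and using homotopy invariance gives a map
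\[
\pi_0K^{(q)}(X'\times\A^q)\to K_0(X'\times\A^q).
\]
For a rational point $o\in\PP^{q-1}$, its image contains the class of the structure sheaf of $D\times o\times\A^q$. By hypothesis this class comes from $G_0(Z)$ for some $Z$ as above.

Push forward to $X\times\A^q$. The image of $Z$ has fibers of dimension $\le q-1$ over $X$. Taking determinants shows that $D\times\A^q$ is linearly equivalent to an integral combination of prime divisors $D'$, none of which contains a fiber $\{u\}\times\A^q$. Since $\operatorname{Pic}(X\times\A^q)=\operatorname{Pic}(X)$, each $D'$ is the zero locus of a polynomial $\sum_\nu s_\nu x^\nu$ whose coefficients are sections of a line bundle on $X$. The $s_\nu$ have no common zero, so that line bundle is globally generated. This produces $\cal A$ and $\cal B$.

Now cover $X$ by finitely many nonempty affine open subsets $U_i$. As $X$ is regular and separated, $X\setminus U_i$ is the support of an effective divisor $D_i$, possibly zero. Let $s_i$ be its canonical section, and write $\cal A_i=\cal B_i(D_i)$ with $\cal A_i$ and $\cal B_i$ globally generated. Given $u\in U_i$, choose a section $s$ of $\cal B_i\otimes\bigotimes_{j\ne i}\cal A_j$ that does not vanish at $u$. The section $s_is$ of $\bigotimes_j\cal A_j$ has nonvanishing locus $U_i\cap X_s$, which is an affine neighborhood of $u$. Hence $\bigotimes_j\cal A_j$ is ample.
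\end{proof}

\begin{proof}[Proof of Theorem \ref{converse}]
Corollary \ref{alpha} gives $(1)\Rightarrow(2)$, and $(2)\Rightarrow(3)$ is clear. Proposition \ref{obstruction} with $q=1$ gives $(3)\Rightarrow(1)$.
\end{proof}

\begin{remark}
Over every field there are smooth complete toric threefolds $X$ that are not projective; see for example \cite{FP}. By Proposition \ref{obstruction}, for each $q\ge1$ the comparison fails in codimension $q$ for $K$-theory on $X\times\PP^{q-1}$.
\end{remark}

\end{document}
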